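\documentclass[11pt]{amsart}
\usepackage[top=2cm, bottom=2cm, left=3cm, right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Id}{Id}

\title[A first exit approach to quantitative PL]{A first exit approach to the quantitative Pr\'ekopa--Leindler inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the sharp stability estimate for the Pr\'ekopa--Leindler inequality with one log-concave input, in the form obtained by Machado and Ramos: the $L^1$ distance between the normalized inputs is at most $e^{Cn}\sqrt{\delta/\tau}$ after a translation, where $\delta$ is the deficit and $\tau=\min\{\lambda,1-\lambda\}$.

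No stability result for the Brunn--Minkowski or isoperimetric inequality is used, and neither is any trace inequality. We parametrize the Brenier plan by the interpolated point, which makes the displacement Lipschitz, and follow each ray from a base point until the majorant first drops below a given level.
\end{abstract}

\setcounter{tocdepth}{1}
\maketitle
\tableofcontents

\section{Introduction}\label{sec.introduction}

The Pr\'ekopa--Leindler inequality is to log-concave functions what the Brunn--Minkowski inequality is to convex bodies. Let $\lambda\in(0,1)$, and suppose that the integrable functions $f,g,h:\R^n\to[0,\infty)$ satisfy the Pr\'ekopa condition
\begin{equation}\label{eq.prekopa}
 h(\lambda x+(1-\lambda)y)\ge f(x)^\lambda g(y)^{1-\lambda}
 \qquad\text{for all }x,y\in\R^n.
\end{equation}
The inequality asserts that $\int h\ge(\int f)^\lambda(\int g)^{1-\lambda}$. By a theorem of Dubuc~\cite{Dubuc}, equality forces $f$ and $g$ to be multiples of translates of one log-concave function.

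Quantitative forms of this fact were proved in~\cite{BallBoroczky,BoroczkyDe,BFR,FigalliRamos}, and the sharp exponent in all dimensions was reached by Figalli, van Hintum and Tiba~\cite{FHTPL}. When one input is log-concave, they also found the sharp dependence on $\lambda$, with a dimensional constant $n^{O(n)}$. Machado and Ramos~\cite[Theorem~1.1]{MachadoRamos} then gave a shorter proof with the constant $e^{Cn}$. The purpose of this paper is to give a direct proof of their statement.

\begin{theorem}\label{thm.main}
There is an absolute constant $C$ with the following property. Let $n\ge1$, $\lambda\in(0,1)$ and $\tau=\min\{\lambda,1-\lambda\}$. Let $f,g,h:\R^n\to[0,\infty)$ be integrable functions satisfying~\eqref{eq.prekopa}, with $\norm f_{L^1},\norm g_{L^1}>0$. Suppose that at least one of $f,g$ is log-concave and that
\[
 \int_{\R^n}h\le(1+\delta)\left(\int_{\R^n}f\right)^\lambda\left(\int_{\R^n}g\right)^{1-\lambda}.
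\]
Then
\begin{equation}\label{eq.main}
 \inf_{c\in\R^n}\norm{\frac f{\norm f_{L^1}}-\frac{g(\cdot+c)}{\norm g_{L^1}}}_{L^1(\R^n)}
 \le e^{Cn}\sqrt{\frac\delta\tau}.
\end{equation}
Neither the exponent $1/2$ nor the order of the dependence on $\lambda$ can be improved.
\end{theorem}

\begin{remark}\label{rem.comparison}
Both~\cite{FHTPL} and~\cite{MachadoRamos} build on sharp Brunn--Minkowski stability. In~\cite{MachadoRamos}, the theorem of Barchiesi and Julin~\cite{BJ} is applied to pieces of epigraphs lifted to $\R^{n+3}$, and the resulting translations are then glued. That theorem relies in turn on the quantitative Wulff inequality of Figalli, Maggi and Pratelli~\cite{FMP10}.

Our proof uses only the classical facts listed in Section~\ref{sec.tools}. Applied to indicator functions, it therefore also reproves the estimate from~\cite{BJ} on which~\cite{MachadoRamos} rests: if $E$ is measurable, $F$ is convex and $0<|E|=|F|<\infty$, then
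\[
 \inf_{c\in\R^n}|E\mathbin\triangle(F+c)|^2\le\frac{e^{2Cn}}\tau\,|E|\,\bigl(|\lambda E+(1-\lambda)F|-|E|\bigr),
\]
the sum being measured by outer measure. The papers~\cite{FHTPL,MachadoRamos} also treat two arbitrary inputs, with a weaker dependence on $\lambda$. We do not consider that case.
\end{remark}

\subsection*{Scheme of the proof}

Assume that $g$ is log-concave and $\int f=\int g$, and write $t=1-\lambda$ for the weight of $g$. We start from the transport proof of the inequality, due to McCann~\cite{McCann97} (see also Barthe~\cite{Barthe}): the displacement interpolant $\rho$ between $f$ and $g$ lies below $h$. As in the work of Figalli, Maggi and Pratelli~\cite{FMP09,FMP10}, the remainder in the arithmetic--geometric mean inequality shows that the derivative of the transport map is close to the identity. The difficulty is that the map may jump, and that $f$ need not satisfy a Poincar\'e inequality.

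We remove the jumps by taking the interpolated point $z=\lambda x+ty$ as the variable. This is Minty's parametrization of a monotone graph~\cite{Minty,AlbertiAmbrosio}. The endpoints $X(z),Y(z)$ are then Lipschitz, and the deficit controls the derivative of $w=Y-X$ wherever $h>0$, including places where $\rho=0$.

We then integrate $Dw$ along rays from a base point, and average over that point. This is the classical proof of the Poincar\'e inequality on a convex set. The closest precedent in our setting is~\cite{FHTOT}, where it is applied to the Brenier map between the convex hulls of two sets already known to be nearly convex.

We have no such information on $f$, and the new step, Lemma~\ref{lemma.exit}, replaces it. Consider the case $g=\mathbf 1_K$. Each point $z$ with $\rho(z)>0$ forces $h$ to be positive on the whole set $z+t(K-Y(z))$. Suppose that a ray leaves $\{h>0\}$ while $Y$ could still travel a distance $d$ inside $K$. Then $\rho$ must vanish on a stretch of length $td$ just before the exit, and this stretch is paid for by the deficit. So most rays run almost to the boundary of a translate of $K$, and $w$ is almost constant along them. The factor $t$ in the length $td$ is what gives the sharp dependence on $\lambda$. For general $g$ we run the same argument at every level from the same base point, so only one translation ever appears.

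\subsection*{Organization of this manuscript}
Section~\ref{sec.interpolation} sets up the parametrization and derives two pointwise inequalities, without using log-concavity. Section~\ref{sec.quantitative} contains the first exit estimate, the proof of Theorem~\ref{thm.main}, and the example showing optimality.

\section{The interpolation method for the Pr\'ekopa--Leindler inequality}\label{sec.interpolation}

\subsection{Brenier's map and other classical tools}\label{sec.tools}

Besides basic convex analysis~\cite{Rockafellar}, we use the following results.

\begin{enumerate}
\item \emph{The Brenier--McCann theorem}~\cite{Brenier,McCann95}. If $\mu,\nu$ are probability measures on $\R^n$ and $\mu$ is absolutely continuous, there is a lower semicontinuous convex function $\varphi:\R^n\to\R\cup\{+\infty\}$, differentiable $\mu$-a.e., with $(\nabla\varphi)_\sharp\mu=\nu$. No moment assumption is needed.

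\item \emph{The area formula}~\cite{EvansGariepy}. A Lipschitz map $S:\R^n\to\R^n$ is differentiable a.e., and for Borel $u\ge0$,
\[
 \int u\,|\det DS|\dd z=\int\sum_{z\in S^{-1}(x)}u(z)\dd x .
\]

\item \emph{The theorems of John and Rogers--Shephard}~\cite{John,RogersShephard}. Let $K\subset\R^n$ be nonempty, bounded, open and convex. Then some invertible affine image of $K$ lies between the balls $B(0,2)$ and $B(0,2n)$, and $|K-K|\le\binom{2n}n|K|\le4^n|K|$.
\end{enumerate}

\subsection{The interpolated point as a variable}

Throughout the paper $t=1-\lambda$, and the norm of a matrix is its operator norm. In this section $f,g,h$ are Borel functions satisfying~\eqref{eq.prekopa}, with
\begin{equation}\label{eq.masses}
 \int f=\int g=m\in(0,\infty),\qquad\int h\le(1+\delta)m .
\end{equation}
We allow $h$ to be $+\infty$ on a null set.

\begin{lemma}\label{lemma.minty}
There are Lipschitz maps $X,Y:\R^n\to\R^n$ with $\lambda X+tY=\id$, and a Borel function $\rho\ge0$, such that
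\[
 X_\sharp(\rho\dd z)=f\dd x,\qquad Y_\sharp(\rho\dd z)=g\dd y .
\]
Outside a null set $N$, the matrices $DX,DY$ exist and are symmetric and positive semidefinite, and
\begin{equation}\label{eq.jacobian}
 \rho=f(X)\det DX=g(Y)\det DY .
\end{equation}
On $N$ we have $\rho=0$.
\end{lemma}

\begin{proof}
Let $\nabla\varphi$ be the Brenier map from $f\dd x$ to $g\dd y$. The measure $\pi=(\id,\nabla\varphi)_\sharp(f\dd x)$ has marginals $f\dd x$ and $g\dd y$, and is concentrated on $\Gamma=\{(x,y):y\in\partial\varphi(x)\}$.

The function $\psi=\frac\lambda2|\cdot|^2+t\varphi$ is $\lambda$-strongly convex, so $X:=\nabla\psi^*$ is defined everywhere and is $\lambda^{-1}$-Lipschitz. Moreover, $x=X(z)$ if and only if $z\in\lambda x+t\,\partial\varphi(x)$. Put $Y=(\id-\lambda X)/t$. Then $(X,Y):\R^n\to\Gamma$ is a bijection, with inverse $P(x,y)=\lambda x+ty$. Almost everywhere, $DX=D^2\psi^*$ is symmetric and $0\le DX\le\lambda^{-1}\Id$, so $DY\ge0$ as well.

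The sets $\partial\varphi(x)$ and $\partial\varphi^*(y)$ have at most one point for a.e.\ $x$ and a.e.\ $y$. Hence $X^{-1}(x)=Y^{-1}(y)=\{P(x,y)\}$ for $\pi$-a.e.\ $(x,y)$. For Borel $u\ge0$, the area formula gives
\[
 \int u\,f(X)\det DX\dd z=\int f(x)\sum_{z\in X^{-1}(x)}u(z)\dd x=\int u\circ P\dd\pi ,
\]
and the same computation applies to $g(Y)\det DY$. Both functions are therefore densities of $P_\sharp\pi$. Let $\rho$ be their common value off a Borel null set $N$, and zero on $N$. The push-forward identities hold because $(X,Y)\circ P=\id$ on $\Gamma$.
\end{proof}

Define the displacement $w=Y-X$, so that
\begin{equation}\label{eq.displacement}
 X=\id-tw,\qquad Y=\id+\lambda w .
\end{equation}
Off $N$, the eigenvalues of $DX$ and $DY$ are nonnegative and within $\norm{Dw}$ of $1$. In particular,
\begin{equation}\label{eq.determinants}
 \min\{\det DX,\det DY\}\ge J:=(1-n\norm{Dw})_+ .
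\end{equation}

\subsection{Two pointwise inequalities}

The first assertion below is the Pr\'ekopa--Leindler inequality. Item~(a) measures the loss in its proof, while item~(b) uses the Pr\'ekopa condition at pairs of points which the transport does not match.

\begin{lemma}\label{lemma.pointwise}
We have $\rho\le h$ everywhere, and $\int(h-\rho)\le\delta m$. Set $\omega=1-\rho/h$ on $\{h>0\}$.
\begin{itemize}
\item[(a)] On $\{h>0\}\setminus N$,
\[
 \norm{Dw}\le2\sqrt{\omega/\tau}+\omega/\tau .
\]
\item[(b)] For all $z,y\in\R^n$,
\[
 h\bigl(z+t(y-Y(z))\bigr)\ge\rho(z)^\lambda\bigl(e^{-n}g(y)\bigr)^t .
\]
\end{itemize}
\end{lemma}

\begin{proof}
Fix $z\notin N$. Since $\lambda DX+tDY=\Id$, the two matrices have a common eigenbasis, with eigenvalues $a_i,b_i\ge0$ such that $\lambda a_i+tb_i=1$. Put $\kappa_i=|\sqrt{a_i}-\sqrt{b_i}|$. The arithmetic--geometric mean inequality gives the refined Young inequality of~\cite{KM}:
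\[
 a_i^\lambda b_i^t\le(\lambda-\tau)a_i+(t-\tau)b_i+2\tau\sqrt{a_ib_i}=1-\tau\kappa_i^2 .
\]
By~\eqref{eq.jacobian} and~\eqref{eq.prekopa},
\[
 \rho=f(X)^\lambda g(Y)^t\prod_{i=1}^na_i^\lambda b_i^t\le h\prod_{i=1}^n(1-\tau\kappa_i^2).
\]
Thus $\rho\le h$, and $\int(h-\rho)\le\delta m$ because $\int\rho=m$. If $h(z)>0$, we also get $\tau\kappa_i^2\le\omega$ for every $i$. As $\min\{a_i,b_i\}\le1$,
\[
 |b_i-a_i|=\kappa_i\bigl(\sqrt{a_i}+\sqrt{b_i}\bigr)\le\kappa_i(2+\kappa_i).
\]
The numbers $b_i-a_i$ are the eigenvalues of $Dw$, so (a) follows.

For (b), note that $z+t(y-Y(z))=\lambda X(z)+ty$. Since $a_i\le1/\lambda$, we have $f(X)\ge\lambda^n\rho$, and this is also true on $N$. Now apply~\eqref{eq.prekopa} and the inequality $\lambda^\lambda\ge e^{-t}$.
\end{proof}

\section{The quantitative first exit proof}\label{sec.quantitative}

From now on, $a\lesssim b$ means $a\le e^{Cn}b$ for an absolute constant $C$.

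\subsection{Normalization and base points}

Exchanging $(f,\lambda)$ with $(g,1-\lambda)$ if necessary, we assume that $g$ is log-concave. Set $g$ equal to zero outside the interior of $\{g>0\}$. Replace $f$ by a Borel minorant and $h$ by a Borel majorant, without changing either almost everywhere. All the hypotheses are preserved.

Integrating $g(\frac{y+y'}2)\ge\sqrt{g(y)g(y')}$ in $y'$ shows that $g$ is bounded. After multiplying the three functions by constants, we may thus assume~\eqref{eq.masses} and
\[
 g=e^{-W},\qquad W\text{ convex},\qquad\inf W=0 .
\]
The sets
\[
 K=\{W<n\},\qquad L_q=\{W<n+q\}\quad(q>0)
\]
are nonempty, open, convex and of finite volume, hence bounded. The theorem is invariant under a common affine change of variables, so we also assume that
\[
 B(0,2)\subset K\subset B(0,2n).
\]
We apply Section~\ref{sec.interpolation} in these coordinates. Our goal is to find $c$ with $\norm{f-g(\cdot+c)}_{L^1}\lesssim m\sqrt{\delta/\tau}$.

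Let $y,y'\in L_q$. The homothety of ratio $n/(n+q)$ centered at $y_*$ sends both points into $K$, provided $W(y_*)$ is small enough. Hence $L_q-L_q\subset(1+q/n)(K-K)$. Since $(1+q/n)^n\le4^ne^{q/4}$, we obtain
\begin{equation}\label{eq.growth}
 \operatorname{diam}L_q\le\Lambda_q:=4(n+q),\qquad|L_q-L_q|\le16^ne^{q/4}|K| .
\end{equation}
By the layer-cake formula, it follows that
\begin{equation}\label{eq.volume}
 e^{-n}|K|\le m\le\int_0^\infty e^{-q}|L_q|\dd q\lesssim|K| .
\end{equation}

The rays will start from the set
\[
 A=\bigl\{z\notin N:\ Y(z)\in\tfrac12K,\ \norm{Dw(z)}\le\tfrac12\bigr\}.
\]

\begin{lemma}\label{lemma.base}
Let $z_0\in A$ and $y_0=Y(z_0)$. Then $\rho(z_0)>e^{-2n}$, the closed ball $\overline B(y_0,1)$ lies in $K$, and
\begin{equation}\label{eq.shrink}
 W\bigl(y_0+(1-\alpha)v+\xi\bigr)\le(1-\alpha)W(y_0+v)+\alpha n
 \qquad\text{for }v,\xi\in\R^n,\ |\xi|\le\alpha<1 .
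\end{equation}
Moreover, there is an absolute constant $C_0$ such that $m\lesssim|A|<\infty$ whenever $\delta/\tau\le e^{-C_0n}$.
\end{lemma}

\begin{proof}
On $A$ we have $e^{-n}<g(Y)\le1$, and the eigenvalues of $DY$ lie in $[\frac12,\frac32]$. So $(2e)^{-n}<\rho\le2^n$ on $A$, and in particular $|A|<\infty$. Next, $\overline B(y_0,1)\subset\frac12K+\frac12\overline K=K$. The point in~\eqref{eq.shrink} has the form $(1-\alpha)(y_0+v)+\alpha y'$ with $y'\in\overline B(y_0,1)$, so the inequality follows from convexity.

If $\rho>0$ and $\norm{Dw}>\frac12$, then Lemma~\ref{lemma.pointwise}(a) gives $\omega>\tau/25$, and so $\rho\le h\le25(h-\rho)/\tau$. Since $Y$ pushes $\rho$ to $g$,
\[
 2^n|A|\ge\int_A\rho\ge\int_{K/2}g-\frac{25}\tau\int(h-\rho)\ge(2e)^{-n}|K|-25\,m\,\frac\delta\tau .
\]
The last claim now follows from~\eqref{eq.volume}.
\end{proof}

\subsection{The first exit estimate}

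For $q>0$ let $\ell_q=e^{-2n-q}$. On $L_q$ we have $e^{-n}g>\ell_q$, so Lemma~\ref{lemma.pointwise}(b) gives
\begin{equation}\label{eq.propagation}
 \rho(z)>\ell_q\ \text{ and }\ y\in L_q
 \quad\Longrightarrow\quad h\bigl(z+t(y-Y(z))\bigr)>\ell_q .
\end{equation}
We record the deficit at this level in the function
\[
 \beta_q=\begin{cases}
 \omega&\text{where }\ell_q<\rho,\\
 1&\text{where }\rho\le\ell_q<h,\\
 0&\text{where }h\le\ell_q.
 \end{cases}
\]
Changing variables from $q$ to $\ell_q$, and using $\rho\omega\le h-\rho$, we find
\begin{equation}\label{eq.budget}
 \int_0^\infty e^{-q}\int_{\R^n}\beta_q\dd z\dd q
 \le e^{2n}\int_{\{h>0\}}(\rho\omega+h-\rho)\dd z\le2e^{2n}\delta m .
\end{equation}

Fix $z_0\in A$ and put $y_0=Y(z_0)$. For $\theta\in\mathbb S^{n-1}$ write $z_s=z_0+s\theta$. Call $\theta$ \emph{regular} if $z_s\notin N$ for a.e.\ $s>0$. By integration in polar coordinates, almost every direction is regular. As $w$ is Lipschitz, regular directions satisfy
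\begin{equation}\label{eq.ftc}
 |w(z_s)-w(z_0)|\le\int_0^s\norm{Dw(z_{s'})}\dd s' .
\end{equation}
To the triple $(z_0,\theta,q)$ we attach a length and an error,
\begin{equation}\label{eq.eta}
 r=\sup\{s>0:y_0+s\theta\in L_q\},\qquad
 \eta=4\left(\frac{\Lambda_q}\tau\int_0^{\Lambda_q}\beta_q(z_s)\dd s\right)^{1/2}.
\end{equation}
Note that $1\le r\le\Lambda_q$, by Lemma~\ref{lemma.base} and~\eqref{eq.growth}.

\begin{lemma}\label{lemma.exit}
If $\theta$ is regular and $\eta<1$, then
\[
 \int_0^{(1-\eta)r}\norm{Dw(z_s)}\dd s\le\eta .
\]
\end{lemma}

\begin{proof}
Let $\sigma$ be the largest number in $[0,r]$ such that $h(z_s)>\ell_q$ for all $0\le s<\sigma$, and set
\[
 E=\int_0^\sigma\norm{Dw(z_s)}\dd s,\qquad I=\frac1\tau\int_0^{\Lambda_q}\beta_q(z_s)\dd s .
\]
Before the time $\sigma$ we have $\omega\le\beta_q$. Lemma~\ref{lemma.pointwise}(a) and the Cauchy--Schwarz inequality therefore give $E\le2\sqrt{\Lambda_qI}+I$. Since $I\le\Lambda_qI<1$, we conclude that
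\begin{equation}\label{eq.EI}
 E+I\le4\sqrt{\Lambda_qI}=\eta .
\end{equation}

We claim that $d:=(1-E)r-\sigma$ is at most $I$. We may suppose that $d>0$. Consider any $s\in[0,\sigma]$ with $\rho(z_s)>\ell_q$, and any $u\in[0,d)$. By~\eqref{eq.displacement} and~\eqref{eq.ftc},
\[
 Y(z_s)+u\theta=y_0+(s+u)\theta+\xi,\qquad|\xi|\le E .
\]
As $s+u<(1-E)r$, inequality~\eqref{eq.shrink} with $\alpha=E$ places this point in $L_q$. Then~\eqref{eq.propagation} yields $h(z_{s+tu})>\ell_q$. Thus $h>\ell_q$ along the ray for all times in $[0,s+td)$. Since $s+td\le r$, the maximality of $\sigma$ shows that
\[
 s+td\le\sigma\qquad\text{whenever }0\le s\le\sigma\text{ and }\rho(z_s)>\ell_q .
\]
This applies to $s=0$ by Lemma~\ref{lemma.base}, so $\sigma-td\ge0$. It also shows that $\rho(z_s)\le\ell_q<h(z_s)$ for every $s\in(\sigma-td,\sigma)$. Hence $\beta_q(z_s)=1$ on an interval of length $td$, and $td\le\tau I\le tI$. The claim is proved.

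Using $r\ge1$ and~\eqref{eq.EI}, we get $\sigma\ge(1-E)r-I\ge(1-\eta)r$. The integral in the statement is therefore at most $E\le\eta$.
\end{proof}

\subsection{Proof of the quantitative Pr\'ekopa--Leindler estimate, Theorem~\ref{thm.main}}

The left-hand side of~\eqref{eq.main} never exceeds $2$, so we may assume that $\delta/\tau\le e^{-C_0n}$. Then $m\lesssim|A|<\infty$. Fix $z_0\in A$, and take as translation $c=w(z_0)$.

\medskip

\emph{Step 1: Reduction to rays.}
By~\eqref{eq.displacement},
\begin{equation}\label{eq.two_points}
\begin{aligned}
 Y(z)&=y_0+(z-z_0)+\lambda\bigl(w(z)-w(z_0)\bigr),\\
 X(z)+c&=y_0+(z-z_0)-t\bigl(w(z)-w(z_0)\bigr).
\end{aligned}
\end{equation}
Let $\overline W=\max\{W(Y),W(X+c)\}$. Using that $X$ pushes $\rho$ to $f$, and then~\eqref{eq.jacobian} and~\eqref{eq.determinants}, we obtain
\begin{align*}
 \int\min\{f,g(\cdot+c)\}\dd x
 &=\int_{\{\rho>0\}}\min\left\{1,\frac{g(X+c)}{f(X)}\right\}\rho\dd z\\
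 &=\int\min\bigl\{g(Y)\det DY,\ g(X+c)\det DX\bigr\}\dd z
 \ \ge\ \int e^{-\overline W}J\dd z .
\end{align*}
The first integral equals $m-\frac12\norm{f-g(\cdot+c)}_{L^1}$, and $m=\int e^{-W}$. We insert the identity $e^{-a}=\int_0^\infty(q-a)_+e^{-q}\dd q$, valid for $a\in[0,\infty]$, and pass to polar coordinates around $y_0$ and $z_0$. This gives
\begin{equation}\label{eq.polar}
 \frac12\norm{f-g(\cdot+c)}_{L^1}\le\int_0^\infty e^{-q}\int_{\mathbb S^{n-1}}(M-\overline M)\dd\theta\dd q,
\end{equation}
where $\dd\theta$ is surface measure (counting measure if $n=1$) and
\[
 M=\int_0^r\bigl(q-W(y_0+s\theta)\bigr)_+s^{n-1}\dd s,\qquad
 \overline M=\int_0^\infty\bigl(q-\overline W(z_s)\bigr)_+J(z_s)\,s^{n-1}\dd s .
\]
The integral defining $M$ stops at $r$ because $(q-W)_+$ vanishes outside $L_q$.

\medskip

\emph{Step 2: The loss along one ray.}
We show that, for every regular $\theta$,
\begin{equation}\label{eq.ray_loss}
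 M-\overline M\le(n+1)(q+1)\,\eta\,r^n .
\end{equation}
Since $M\le qr^n/n$, this is clear if $\eta\ge1$. Let $\eta<1$. By Lemma~\ref{lemma.exit} and~\eqref{eq.ftc}, we have $|w(z_s)-w(z_0)|\le\eta$ for $s\le(1-\eta)r$. So~\eqref{eq.shrink}, with $\alpha=\eta$, applies to both points in~\eqref{eq.two_points}. As $W\ge0$, it gives
\[
 \overline W(z_{(1-\eta)s})\le W(y_0+s\theta)+n\eta\qquad(0\le s<r).
\]
After rescaling $s$, we deduce that
\[
 \int_0^{(1-\eta)r}\bigl(q-\overline W(z_s)\bigr)_+s^{n-1}\dd s
 \ge(1-\eta)^nM-\eta r^n\ge M-(q+1)\eta r^n .
\]
We have $1-J\le n\norm{Dw}$. By Lemma~\ref{lemma.exit} again, inserting the factor $J$ lowers this integral by at most $nqr^{n-1}\eta\le nq\,\eta\,r^n$. This proves~\eqref{eq.ray_loss}.

\medskip

\emph{Step 3: Averaging over the base point.}
Let $R_q$ be the radial function of $L_q-L_q$. It does not depend on $z_0$, and $r\le R_q(\theta)$ because $y_0\in L_q$. By~\eqref{eq.growth} and~\eqref{eq.volume},
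\[
 \int_{\mathbb S^{n-1}}R_q^n\dd\theta=n|L_q-L_q|\lesssim e^{q/4}m .
\]
For fixed $\theta$ and $q$, the Cauchy--Schwarz inequality and Fubini's theorem in~\eqref{eq.eta} give
\[
 \frac1{|A|}\int_A\eta\dd z_0\le4\Lambda_q\left(\frac1{\tau|A|}\int_{\R^n}\beta_q\right)^{1/2}
 \lesssim\Lambda_q\left(\frac1{\tau m}\int_{\R^n}\beta_q\right)^{1/2}.
\]
Substitute~\eqref{eq.ray_loss} into~\eqref{eq.polar}, replace $r$ by $R_q(\theta)$, and average over $z_0\in A$. Since $(n+1)(q+1)\Lambda_q\lesssim e^{q/12}$, we arrive at
\begin{align*}
 \inf_{c\in\R^n}\norm{f-g(\cdot+c)}_{L^1}
 &\lesssim m\int_0^\infty e^{-2q/3}\left(\frac1{\tau m}\int_{\R^n}\beta_q\right)^{1/2}\dd q\\
 &\le m\left(\int_0^\infty e^{-q/3}\dd q\right)^{1/2}
 \left(\frac1{\tau m}\int_0^\infty e^{-q}\int_{\R^n}\beta_q\dd z\dd q\right)^{1/2}
 \lesssim m\sqrt{\frac\delta\tau},
\end{align*}
where the last inequality is~\eqref{eq.budget}. This proves~\eqref{eq.main}.

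\medskip

\emph{Step 4: Optimality.}
We use the standard example of two boxes. For $0<a\le1$, let $f$, $g$ and $h$ be the indicator functions of
\[
 [0,1+a]\times[0,1]^{n-1},\qquad[0,1]^n,\qquad[0,1+\lambda a]\times[0,1]^{n-1}.
\]
They satisfy~\eqref{eq.prekopa}, and their deficit $\delta$ is given by
\[
 \log(1+\delta)=\log\frac{1+\lambda a}{(1+a)^\lambda}
 =\int_0^a\frac{\lambda(1-\lambda)s}{(1+\lambda s)(1+s)}\dd s\le\frac{\tau a^2}2 .
\]
Thus $0<\delta\le\tau a^2$. For any translation, the minimum of the two normalized densities has integral at most $1/(1+a)$. The left-hand side of~\eqref{eq.main} is therefore at least
\[
 \frac{2a}{1+a}\ge a\ge\sqrt{\frac\delta\tau}.
\]
This holds for every $n$ and $\lambda$, and $\delta\to0$ as $a\to0$. Hence both the exponent and the dependence on $\lambda$ are optimal. \qed

\end{document}
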